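\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Sharp Lower Bounds for the Area of Lattice-Free\\ Convex Sets in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A planar convex set is lattice-free if it has no integer point in its interior.
Averkov and Wagner found the largest area of such a set for every value $w$ of the
lattice width, and left the smallest area open for $w>2$. We prove that it equals
$\frac14(3w+1-\sqrt{1+6w-3w^2})$, characterize the minimizers, and describe all
possible pairs of lattice width and area. We also determine the smallest area of a
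planar convex body with both covering minima prescribed, in the general and in the
centrally symmetric case. This strengthens the inequalities of Fejes T\'oth and
Makai Jr.\ and of Schnell.
\end{abstract}

\noindent\emph{Mathematics Subject Classification:} Primary 52C05; Secondary 52A40, 52C15

\noindent\emph{Key words and phrases:} area; covering minimum; lattice covering;
lattice-free set; lattice width; mixed area

\section{Introduction}

We ask how small the area of a planar convex set can be when its lattice width, or its
pair of covering minima, is given. A closed convex set $K\subseteq\R^2$ with interior
points is \emph{lattice-free} if none of these points belongs to $\Z^2$, and it is a
\emph{convex body} if it is bounded. For a linear function $u$ let $h(K,u):=\sup_K u$
and $w(K,u):=h(K,u)+h(K,-u)$. The \emph{lattice width} $w(K)$ is the least value of
$w(K,u)$ over all $u\neq0$ with integer coefficients. We write $A(K)$ for the area.

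Hurkens \cite{Hur} proved that lattice-free sets satisfy $w(K)\le1+2/\sqrt3$. Averkov
and Wagner \cite{AW} gave the sharp upper bound for their area throughout this range.
As a lower bound they used the inequality $A(K)\ge\frac38w(K)^2$ of Fejes T\'oth and
Makai Jr.\ \cite{FTM}. They observed that it is not sharp for $w(K)>2$ and stated this
case as an open problem. Our first result, Theorem~\ref{thm:free}, solves it.

The \emph{covering minima} of Kannan and Lov\'asz \cite{KL} are, for a planar convex
body, the numbers $\mu_1(K)=1/w(K)$ and $\mu_2(K)=\min\{\mu>0:\mu K+\Z^2=\R^2\}$.
A body has a lattice-free translate exactly when $\mu_2(K)\ge1$, so it is a finer
problem to prescribe both minima. Here, too, the largest area is known from \cite{AW}.
The best lower bounds we are aware of are the one from \cite{FTM}, the trivial bound
$\mu_2^2A\ge1$, and Schnell's inequality $\mu_1\mu_2A\ge\frac34$ \cite{Sch}.
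Theorems~\ref{thm:cov} and~\ref{thm:sym} give the exact minimum for every pair
$(\mu_1,\mu_2)$.

Related later work includes a new proof of the theorem of Hurkens \cite{CF}, upper
bounds for the area and the lattice width of sets with interior integer points
\cite{Boh,ACFH}, and analogues of Schnell's inequality in higher dimensions
\cite{GMS,Xue}.

Section~\ref{sec:res} states the results, and Section~\ref{sec:pre} collects what we
use from the literature. Sections~\ref{sec:tri} and~\ref{sec:hex} develop the tools for
lattice width above and below two, respectively. The theorems are proved in
Sections~\ref{sec:gen} and~\ref{sec:sym}.

\section{Results}\label{sec:res}

A triangle is \emph{unimodular} if it has integer vertices and area $\frac12$. Vertices
of polygons are indexed cyclically. For $2\le w\le1+2/\sqrt3$ put
\[
A_\pm(w):=\tfrac14\Bigl(3w+1\pm\sqrt{1+6w-3w^2}\Bigr).
\]
In this notation the known bounds read as follows.

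\begin{theorem}[{\cite[Theorems 2.1 and 2.2]{AW}}]\label{thm:AW}
A lattice-free set of lattice width $w$ and area $A$ satisfies $w\le1+2/\sqrt3$ and
$A\ge\frac38w^2$. Moreover, $A\le\frac{w^2}{2(w-1)}$ if $1<w\le2$, and $A\le A_+(w)$
if $w>2$.
\end{theorem}

The missing lower bound is the conjugate of the upper one.

\begin{theorem}\label{thm:free}
Let $K$ be lattice-free with $w:=w(K)>2$. Then
\begin{equation}\label{eq:main}
A(K)\ge A_-(w).
\end{equation}
In addition:
\begin{enumerate}[I.]
\item Equality holds in \eqref{eq:main} precisely for the triangles
$\conv\{q_0,q_1,q_2\}$ for which the points $(1-\lambda)q_{i+1}+\lambda q_{i+2}$ are
the vertices of a unimodular triangle, where
\[
\lambda=\frac{3w+1+\sqrt{1+6w-3w^2}}{6w}.
\]
\item Every pair $(w,A)$ of positive real numbers allowed by Theorem~\ref{thm:AW} and
\eqref{eq:main} is attained by a lattice-free triangle.
\end{enumerate}
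\end{theorem}

Thus the pairs $(w,A)$ with $w>2$ fill a cap of the ellipse $4A^2-2(3w+1)A+3w^2\le0$.

For the covering minima we need a function $F$ on $[1,1+2/\sqrt3]$. Set $F(w):=1$ for
$w\le\frac43$ and $F(w):=A_-(w)$ for $w\ge2$. In between, $F$ is the \emph{smaller} of
the two functions in the relevant row of the following table.
\[
\renewcommand{\arraystretch}{2.3}
\begin{array}{c|ll}
\frac43\le w\le1+\frac1{\sqrt5}
 &F_1=\dfrac{3w-2}2-\dfrac{(w-1)(3w-4)^2}{2(2-w)^2}
 &F_2=\dfrac{3+\sqrt{1+4(w-1)^2}}4\\
1+\frac1{\sqrt5}\le w\le\frac32
 &F_3=\dfrac{3w}2-F_2 &F_4=\dfrac{w^2}{2w-1}\\
\frac32\le w\le\frac85
 &F_5=\dfrac{w^2}2 &F_6=\dfrac{5w-\sqrt{w(9w-8)}}4\\
\frac85\le w\le2
 &F_7=\dfrac{3w^2(5-2w)}{2(4-w)^2} &F_8=\dfrac{w(8-w)}8
\end{array}
\]

\begin{theorem}\label{thm:cov}
Every convex body in $\R^2$ with area $A$ and covering minima $\mu_1,\mu_2$ satisfies
\[
\mu_2^2A\ge F(\mu_2/\mu_1).
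\]
Equality is attained for every pair with $0<\mu_1\le\mu_2\le(1+2/\sqrt3)\mu_1$.
\end{theorem}

The three earlier lower bounds together amount to
$F(w)\ge\max\{1,\frac34w,\frac38w^2\}$. For $w\ge\frac43$ this is strict except at
$w=\frac43,\,1+\frac1{\sqrt5},\,\frac32,\,\frac85,\,2$. At these values our minimizers
are the hexagon, pentagon, parallelogram, trapezoid and triangle which give equality in
Schnell's inequality; see \cite{Sch} and \cite[Theorem~4.1]{GMS}.

Centrally symmetric bodies satisfy $\mu_2\le2\mu_1$ \cite[Theorem~2.5]{AW}. For them we
obtain the following.

\begin{theorem}\label{thm:sym}
Every centrally symmetric convex body in $\R^2$ satisfies, with $w:=\mu_2/\mu_1$,
\begin{align*}
\mu_2^2A&\ge1&&\text{for }1\le w\le\tfrac43,\\
\mu_2^2A&\ge\min\Bigl\{\frac{3w-2}2-\frac{(w-1)(3w-4)^2}{4(2-w)^2},\
 \frac{w^2}{2w-1}\Bigr\}&&\text{for }\tfrac43\le w\le\tfrac32,\\
\mu_2^2A&\ge\tfrac12w^2&&\text{for }\tfrac32\le w\le2.
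\end{align*}
These bounds are attained for every $w$.
\end{theorem}

Only the middle line is new. Note that the bounds $A\ge3/(8\mu_1^2)$ and
$A\ge1/(2\mu_1^2)$, which are called sharp for $\mu_1\le\mu_2\le2\mu_1$ in
\cite[Corollaries 2.6 and 2.7]{AW}, are attained only for $\mu_2=2\mu_1$ and for
$\mu_2\ge\frac32\mu_1$, respectively.

\section{Preliminaries}\label{sec:pre}

We write $x^\pm:=\max\{\pm x,0\}$. The mixed area $V(K,L)$ is symmetric and monotone,
and $V(K,K)=A(K)$. If $P$ is a convex polygon with counterclockwise edge vectors $E_k$,
then
\begin{equation}\label{eq:mixed}
2V(K,P)=\sum_kh\bigl(K,\det(\,\cdot\,,E_k)\bigr);
\end{equation}
see \cite[Section~5.1]{Schn}.

Let $P=\conv\{p_0,p_1,p_2\}$ be unimodular, and let $n_0,n_1,n_2$ be the three linear
functions occurring in \eqref{eq:mixed}. They have integer coefficients. For
$x\in(\frac12,1)^3$ let $T(x)=\conv\{q_0,q_1,q_2\}$ be the triangle determined by
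$p_i=(1-x_i)q_{i+1}+x_iq_{i+2}$, and put
\[
f(x):=x_0x_1x_2+(1-x_0)(1-x_1)(1-x_2).
\]
The next statement, whose ideas go back to \cite{Hur}, is contained in
\cite[Propositions 3.1, 3.2 and Lemmas 4.2, 5.1, 5.2]{AW}. For the condition
$x_i>\frac12$ in Part~I see Case~1 in the proof of Lemma~5.1 there. Part~III is read off
from the columns of the matrix $DB$ in the proof of Lemma~4.2 there.

\begin{proposition}\label{prop:AW}
\begin{enumerate}[I.]
\item Every lattice-free set of lattice width greater than $2$ lies in a triangle
$T(x)$, for suitable $P$ and $x\in(\frac12,1)^3$.
\item The only integer points of $T(x)$ are $p_0,p_1,p_2$. Its lattice width is
$\min_ix_i/f(x)$ and its area is $1/(2f(x))$.
\item The widths $w(T(x),n_i)$ are the numbers $x_i/f(x)$ in some order. Each vertex of
$T(x)$ is the unique minimizer of one of the $n_i$.
\end{enumerate}
\end{proposition}

For lattice width at most two we start, as is done in \cite[Section~6]{AW} for symmetric
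bodies, from a theorem of F\'ary. It does not require symmetry.

\begin{proposition}[{\cite[Section III, Lemma 1]{Fary}}]\label{prop:Fary}
A convex body $K$ with $K+\Z^2=\R^2$ contains a parallelogram or a centrally symmetric
convex hexagon whose integer translates tile the plane.
\end{proposition}

\section{Auxiliary results on triangles}\label{sec:tri}

For $w>2$ we have $\sqrt{1+6w-3w^2}<1<w-1$, so that $A_+'(w)<0$. Also
\begin{equation}\label{eq:Apm}
2A_-(w)=3w+1-2A_+(w),\qquad \frac{A_-(w)}{w^2}=\frac3{4A_+(w)}.
\end{equation}
Given $P$, we define the monotone functional $R(K):=\sum_ih(K,-n_i)$. By
\eqref{eq:mixed},
\begin{equation}\label{eq:R}
2V(K,P)+R(K)=\sum_iw(K,n_i).
\end{equation}
So an upper bound for $R$, which passes to subsets, yields a lower bound for a mixed
area.

\begin{lemma}\label{lem:R}
If $T=T(x)$ has lattice width $W>2$, then $R(T)\le2A_+(W)-1$. Equality implies
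$x_0=x_1=x_2$.
\end{lemma}

\begin{proof}
Let $x_0=\min_ix_i$, $\sigma:=x_0+x_1+x_2$ and $R:=R(T)$. Every side of $T$ touches $P$,
so $V(T,P)=A(T)$. By \eqref{eq:R} and Proposition~\ref{prop:AW} we get
$R=(\sigma-1)/f(x)$, and hence $\rho:=R/W=(\sigma-1)/x_0$. From
$(x_1-x_0)(x_2-x_0)\ge0$ it follows that $f(x)\ge1-\sigma+2x_0\sigma-3x_0^2$. Dividing by
$x_0$ gives
\[
\frac1W\ge\frac12-(2x_0-1)\Bigl(\frac32-\rho\Bigr).
\]
Since $W>2$ and $x_0>\frac12$, we have $\rho<\frac32$. The inequality $\sigma\ge3x_0$
means $x_0\le1/(3-\rho)$. Therefore
\[
\frac1W\ge\frac12-\frac{(\rho-1)(\frac32-\rho)}{3-\rho}=\frac{\rho^2-3\rho+3}{3-\rho},
\]
strictly unless $x_0=x_1=x_2$. Equivalently, $R^2-(3W-1)R+3W^2-3W\le0$. The larger root
of this polynomial in $R$ is $2A_+(W)-1$.
\end{proof}

\begin{lemma}\label{lem:fill}
Let $2\le w\le1+2/\sqrt3$, $A_-(w)\le A\le A_+(w)$ and $(w,A)\ne(2,2)$. Put
$\lambda:=w/(2A)$. Then some triangle $T(\lambda,\lambda,\lambda+s)$ with $s\ge0$ has
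lattice width $w$ and area $A$. For $A=A_-(w)$ one can take $s=0$.
\end{lemma}

\begin{proof}
We have $\lambda>\frac12$, because $A_+(w)\le2$. The bounds on $A$ say that
\[
s:=\frac{\lambda/w-(1-3\lambda+3\lambda^2)}{2\lambda-1}
\]
is non-negative, and $s=0$ if $A=A_\pm(w)$. From $w\ge2$ we get $s\le1-\frac32\lambda$,
so $\lambda+s<1$. Finally $f(\lambda,\lambda,\lambda+s)=\lambda/w$, and
Proposition~\ref{prop:AW}.II applies.
\end{proof}

\section{Auxiliary results on hexagons}\label{sec:hex}

This section reduces Theorem~\ref{thm:cov} to inequalities in a few real variables.
Indices are taken modulo $6$. Let $z_0:=(1,0)$, $z_1:=(0,1)$, $z_{k+1}:=z_k-z_{k-1}$ and
$u_k:=\det(\,\cdot\,,z_k)$. By a \emph{tile} we mean a polygon
$Q=\conv\{v_0,\dots,v_5\}$ with
\[
E_k:=v_{k+1}-v_k=c_{k+1}z_k+c_kz_{k+1},\qquad c_k=c_{k+3}\ge0,\qquad c_0+c_1+c_2=1.
\]
We call $[v_k,v_{k+1}]$ the \emph{edge $k$}. One has $E_{k+3}=-E_k$ and
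\begin{equation}\label{eq:E}
\begin{gathered}
E_{k-1}+E_k=z_k,\qquad c_{k+1}E_{k-1}+c_kE_{k+1}=c_{k+2}E_k,\\
\det(E_{k-1},E_k)=c_k,\qquad\det(E_{k-1},E_{k+1})=c_{k+2}.
\end{gathered}
\end{equation}
Moreover $A(Q)=1$, the function $u_k$ is maximal on $Q$ at $v_k$, and $w(Q,u_k)=1+c_k$.
The lattice of a tiling by hexagons is generated by the sums of consecutive edge
vectors. Hence the polygon in Proposition~\ref{prop:Fary} becomes a tile after a change
of basis of $\Z^2$; parallelograms occur when some $c_k$ vanishes. All definitions below
are compatible with rotating and reflecting the labels of the hexagon, and we use this
symmetry freely.

Fix $t\in[\frac13,1]$. A convex body $K$ is \emph{admissible} if it contains a tile and
$w(K,u_k)\ge1+t$ for all $k$. We put
\[
H:=2A(K)-2,\qquad\eta:=t-H.
\]
Our aim is to bound $\eta$ from above, and \emph{in this section we assume $\eta>0$}.
Choose a tile $Q\subseteq K$ and points $X_k\in K$ maximizing $u_k$. Define
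\[
\ell_k(X):=\det(X-v_k,E_k),\qquad h_k:=\max_K\ell_k\ge0,\qquad d_k:=u_k(X_k-v_k)\ge0.
\]
With $a_k:=\ell_{k-1}(X_k)$ and $b_k:=\ell_k(X_k)$ we have $d_k=a_k+b_k$. The condition
on the widths is $c_k+d_k+d_{k+3}\ge t$.

\begin{lemma}\label{lem:basic}
We have $\sum_kh_k\le H$, and $c_k\ge\eta$ and $d_k<1-c_k$ for all $k$.
\end{lemma}

\begin{proof}
By \eqref{eq:mixed}, $2+\sum h_k=2V(K,Q)\le2A(K)$. Since $d_k\le h_{k-1}+h_k$, we get
$t-c_k\le d_k+d_{k+3}\le H$ and $\sum d_k\le2H$. So the three numbers
$c_k+d_k+d_{k+3}\ge t$ have sum at most $1+2H$, and each is at most $1-2\eta$.
\end{proof}

The estimate $3t\le1+2H$ contained in this proof is Schnell's inequality; mixed volumes
with inscribed zonotopes are used in the same spirit in \cite{Xue}. To go beyond it we
need the second order terms of the area.

Let $C_k$ be the intersection of the supporting lines $u_k=h(K,u_k)$ and
$u_{k+1}=h(K,u_{k+1})$. To the edge $k$ we attach the numbers
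\begin{align*}
e_k&:=c_kc_{k+1}/c_{k+2},&
L_k&:=c_kc_{k+1}+c_{k+1}d_k+c_kd_{k+1},\\
\phi_k&:=d_k+d_{k+1}-d_kd_{k+1}/e_k,&
\psi_k&:=\max\{L_k,\ d_k,\ d_{k+1},\ d_k+d_{k+1}-L_k\}.
\end{align*}
By \eqref{eq:E}, the values of $\ell_{k-1},\ell_k,\ell_{k+1}$ at $C_k$ are $d_k-L_k$,
$L_k$, $d_{k+1}-L_k$. As $L_k$ is a convex combination of $e_k,d_k,d_{k+1}$ with positive
weights,
\begin{equation}\label{eq:Le}
d_k,d_{k+1}\le L_k\quad\Longrightarrow\quad L_k\le e_k.
\end{equation}
Put $f_k:=c_{k-1}b_k-c_{k+1}a_k$, and call the edge $k$ \emph{active} if
$f_k>0>f_{k+1}$. No two active edges are adjacent. If $X_k=C_k$, then
\[
f_k=(1-c_k)L_k-c_{k+1}d_k\ge c_kc_{k+1}(1-c_k-d_k)>0,
\]
and likewise $X_k=C_{k-1}$ implies $f_k<0$. Thus $X_k=X_{k+1}$ forces the edge $k$ to be
active. Also, no point of $K$ maximizes both $u_{k-1}$ and $u_{k+1}$, since it would
maximize their sum $u_k$ and could be chosen as $X_k=C_{k-1}=C_k$.

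Finally, let $I_k:=\det(X_k-v_k,X_{k+1}-v_{k+1})$ if $b_k,a_{k+1}>0$, let $I_k:=0$
otherwise, and put $J_k:=a_k^-+b_{k+1}^-+I_k$.

\begin{lemma}\label{lem:area}
We have $H\ge\sum_k(d_k+J_k)$. In addition:
\begin{enumerate}[I.]
\item If the edge $k$ is not active, then $J_k\ge0$.
\item If it is active, then $d_k+d_{k+1}+J_k\ge\psi_k$, or else $d_k,d_{k+1}\le e_k$ and
$d_k+d_{k+1}+J_k\ge\phi_k$. The first alternative holds if $X_k=X_{k+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y_k:=X_k$ if $a_k>0$ and $Y_k:=v_k$ otherwise. Define $Y_k'$ in the same way using
$b_k$. At least one of $Y_k,Y_k'$ equals $X_k$. Expanding determinants, we find that the
closed polygon $Y_0Y_0'Y_1Y_1'\dots Y_5Y_5'$ has doubled signed area
\[
2+\sum_k(a_k^++b_k^++I_k)=2+\sum_k(d_k+J_k).
\]
Its signed area is also the area of $\conv\{X_0,\dots,X_5\}$ plus the signed areas of
the quadrilaterals $X_kY_k'Y_{k+1}X_{k+1}$. Each of the latter is at most the area of the
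cap of $K$ cut off by $[X_k,X_{k+1}]$. This is clear if $b_k>0$ or $a_{k+1}>0$, when the
quadrilateral is a triangle with vertices in $K$. Otherwise its first three edge vectors
are
\[
\frac{-b_kz_k+d_kE_k}{c_k},\qquad E_k,\qquad\frac{d_{k+1}E_k-a_{k+1}z_{k+1}}{c_{k+1}},
\]
so it is convex and lies in the cap. This proves the bound for $H$.

For Parts I and II let $k=1$. Since $X_j-v_j=(b_jE_{j-1}-a_jE_j)/c_j$, we have, whenever
$b_1,a_2>0$,
\begin{equation}\label{eq:I}
c_1c_2I_1=c_1b_1b_2+c_2a_1a_2-c_0b_1a_2=c_2a_1a_2+b_1f_2.
\end{equation}

\emph{Part I.} We may assume $b_1,a_2>0$ and, by symmetry,
$f_2=c_1d_2-(1-c_2)a_2\ge0$. Then $a_2<c_1$ by Lemma~\ref{lem:basic}, and \eqref{eq:I}
gives $I_1\ge-a_1^-$.

\emph{Part II.} Write $a:=a_1$ and $b:=b_2$. From $f_1>0>f_2$ and
$c_0\le(1-c_1)(1-c_2)$ we get $a<(1-c_2)d_1$ and $b<(1-c_1)d_2$. In particular
$b_1,a_2>0$. As $C_1-X_1$ is a non-negative multiple of $z_1$, we have $a\ge d_1-L_1$,
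and likewise $b\ge d_2-L_1$. By \eqref{eq:I},
\[
J_1=a^-+b^-+d_1d_2-\frac{((1-c_2)d_1-a)\,((1-c_1)d_2-b)}{c_1c_2}.
\]
We minimize this over the closed rectangle given by the four bounds. In each variable the
function is affine on the negative half-line and non-decreasing on the positive one. So
the minimum is attained with $a\in\{d_1-L_1,0\}$ and $b\in\{d_2-L_1,0\}$. For $b=d_2-L_1$
the slope in $a$ is at least $d_1/c_1\ge0$, and symmetrically. Two candidates remain. At
$(d_1-L_1,d_2-L_1)$, which corresponds to $X_1=X_2$, the value is
\[
(L_1-d_1)^++(L_1-d_2)^+-L_1=\psi_1-d_1-d_2.
\]
At $(0,0)$ it is $-d_1d_2/e_1$. This point lies in the rectangle only if
$d_1,d_2\le L_1$, and then \eqref{eq:Le} applies.
\end{proof}

Admissible bodies of bounded area are uniformly bounded up to translation, since each
contains a translate of a fixed triangle. So there is an admissible body of least area.
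Among all such bodies and all choices of the $X_k$, take one with the largest number $m$
of indices $k$ such that $X_k=X_{k+1}$. We call this choice \emph{extremal}, and these
$m$ edges \emph{pointed}. The other active edges with $d_k,d_{k+1}>0$ are called
\emph{blunt}. The next proof uses the classical device of moving a vertex along a line,
cf.\ \cite{RS}.

\begin{lemma}\label{lem:blunt}
For an extremal choice, any tile $Q\subseteq K$ and any blunt edge $k$, the numbers
$\alpha:=d_k/e_k$ and $\beta:=d_{k+1}/e_k$ satisfy
\begin{equation}\label{eq:blunt}
\alpha,\beta<1,\qquad c_k\frac\alpha{1-\alpha}+c_{k+1}\frac\beta{1-\beta}<c_{k+2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $k=1$ and $K':=\conv(Q\cup\{X_3,X_4,X_5,X_0\})$. By minimality,
$K=\conv(K'\cup\{X_1,X_2\})$. Moving $X_1$ and $X_2$ towards $C_1$ preserves
admissibility, all $d_j$, the signs of $f_1,f_2$, and all coincidences $X_j=X_{j+1}$.
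Among the resulting positions of least area take one with the least sum of distances to
$C_1$, and keep the notation. By the maximality of $m$ we have $C_1\notin K$, and
$\conv(K'\cup\{C_1\})$ has larger area than $K$. Among the functions $u_j$, the point
$X_1$ maximizes only $u_1$, and $X_2$ only $u_2$.

The set $K'$ lies strictly on the inner side of the line $X_1X_2$. Indeed, a point of $K$
on or beyond this line lies in the triangle $X_1C_1X_2$ and differs from $C_1$, which
excludes $X_3,X_4,X_5,X_0$. The outer normal $n$ of the line is a positive combination
of $u_1$ and $u_2$. If, say, $n(v_1)\ge n(v_2)$, then $n$ is a non-negative combination
of $u_1$ and $\det(\,\cdot\,,E_1)$, and $d_1,b_1>0$ give $n(X_1)>n(v_1)=h(Q,n)$.

So $[X_1,X_2]$ is a side of $K$. The other side at $X_1$ meets $K'$ in a segment
$[U',U]$, with $U$ nearest to $X_1$. Replacing $X_1$ by $X_1+\eps z_1$ keeps $K$
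admissible. For small $|\eps|$ it changes $2A(K)$ by $\eps\,u_1(U-X_2)$ if $\eps>0$, and
by $\eps\,u_1(U'-X_2)$ if $\eps<0$. Our choices therefore imply
\[
u_1(U)>u_1(X_2)\ge u_1(U').
\]
Hence $U$ is a vertex of $K'$ in the relative interior of a side of $K$. It is not one of
the $X_j$, for then $X_1$ would also maximize $u_j$. So $U$ is a vertex of $Q$. From
$f_2<0<a_2$ we get $c_2\,u_1(X_2-v_2)=(1-c_1)a_2-c_1b_2>0$. Thus
$u_1(U)>u_1(v_2)=u_1(v_0)$, and $U=v_1$. In the same way, $v_2$ lies on the other side of
$K$ at $X_2$.

As $v_1,v_2$ are boundary points, $a_1,b_2\le0$. So the quadrilateral $v_1X_1X_2v_2$ has
doubled area $b_1+a_2+I_1=d_1+d_2+J_1$. The point $C_1$ is on the inner side of the lines
$v_1X_1$ and $v_2X_2$. Hence replacing the quadrilateral by the triangle $v_1C_1v_2$, of
doubled area $L_1$, turns $K$ into a convex polygon containing $K'$ and $C_1$. It follows
that $d_1+d_2+J_1<L_1\le\psi_1$. By Lemma~\ref{lem:area}.II we obtain $\alpha,\beta\le1$
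and $\phi_1<L_1$. The last inequality reads
$(1-\alpha)(1-\beta)>c_2(1-\alpha)+c_1(1-\beta)$, and \eqref{eq:blunt} follows.
\end{proof}

\begin{lemma}\label{lem:two}
Consider an extremal choice with $m=2$.
\begin{enumerate}[I.]
\item If the edges $1$ and $4$ are pointed, then $H\ge2t\eta$ and $2A(K)\ge(1+t)^2$.
\item If the edges $3$ and $5$ are pointed, then $Q$ can be chosen so that
$d_3,d_4\le e_3$ and $d_5,d_0\le e_5$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Part I.} We have $H\ge h_1+h_4\ge L_1+L_4\ge t(c_1+c_2)\ge2t\eta$. Since
$\sum h_k\le H<t$, this also gives $h_2+h_5<tc_0$. For $Z:=X_0-X_3$ we get
\[
(1-c_1)u_0(Z)-c_0u_1(Z)=\det(Z,E_5)=1-c_1+\ell_5(X_0)+\ell_2(X_3)<1-c_1+tc_0.
\]
As $u_0(Z)\ge1+t$, it follows that $u_1(Z)>0$. By symmetry $u_5(Z)>0$. Now $X_1=X_2$,
$X_4=X_5$ and $u_1+u_5=u_0$ yield
\[
2A(K)\ge\det(Z,X_1-X_4)=u_1(Z)\,w(K,u_2)+u_5(Z)\,w(K,u_1)\ge(1+t)^2.
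\]

\emph{Part II.} Choose a tile $Q\subseteq K$ maximizing $u_5(v_4)+u_4(v_5)$. All $c_k$
are positive, so a small translation of one of the triples $\{v_0,v_2,v_4\}$,
$\{v_1,v_3,v_5\}$ gives another tile. Suppose that $v_k$ is interior to $K$, and
translate its triple by $\eps E_{k-2}$ with small $\eps>0$. The points $v_{k\pm2}$ move
along edges of $Q$, so the new tile lies in $K$. For $k\in\{3,4,5,0\}$ this increases
$u_5(v_4)+u_4(v_5)$, because $u_4(E_1)$, $u_5(E_2)$, $u_4(E_3)$, $u_5(E_4)$ are
positive. Hence $v_3,v_4,v_5,v_0$ are boundary points of $K$. For a boundary point $v_k$,
no point of $K$ has both $\ell_{k-1}>0$ and $\ell_k>0$. Applied to $C_3,C_5\in K$, this
gives $d_3,d_4\le L_3$ and $d_5,d_0\le L_5$. Now use \eqref{eq:Le}.
\end{proof}

We summarize. For an extremal choice, with $Q$ as in Lemma~\ref{lem:two}.II where that
applies, put
\[
s_k:=\begin{cases}d_k+d_{k+1}-\psi_k&\text{if the edge $k$ is pointed,}\\
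d_kd_{k+1}/e_k&\text{if it is blunt,}\\0&\text{otherwise,}\end{cases}
\qquad S:=\sum_ks_k.
\]
An active edge with $d_kd_{k+1}=0$ has $J_k\ge0$ by Lemma~\ref{lem:area}.II. So
Lemma~\ref{lem:area} gives
\begin{equation}\label{eq:H}
H\ge\sum_kd_k-S.
\end{equation}
Let us keep the labels ``pointed'' and ``blunt'' and decrease the numbers $d_k\ge0$. This
does not increase the right side of \eqref{eq:H}, and it preserves \eqref{eq:blunt} and
the inequalities of Lemma~\ref{lem:two}.II. When arguing from these relations we may
therefore assume
\begin{equation}\label{eq:norm}
d_k+d_{k+3}=(t-c_k)^+\quad\text{for all }k.
\end{equation}
We always have $s_k\le\min\{d_k,d_{k+1}\}$. For a blunt edge let
$\gamma:=\sqrt{\alpha\beta}$ and $r:=2\sqrt{c_kc_{k+1}}\le1-c_{k+2}$. Since
$(1-\alpha)(1-\beta)\le(1-\gamma)^2$, the inequality of arithmetic and geometric means
turns \eqref{eq:blunt} into $r\gamma\le c_{k+2}(1-\gamma)$. Hence
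\begin{equation}\label{eq:small}
\gamma\le\frac{c_{k+2}}{c_{k+2}+r},\qquad
s_k=\frac{\gamma^2r^2}{4c_{k+2}}\le\frac{c_{k+2}(1-c_{k+2})^2}4\le\frac1{27}.
\end{equation}

\section{Proofs for arbitrary bodies}\label{sec:gen}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
By Proposition~\ref{prop:AW}, $K$ lies in some $T=T(x)$. Assume first that $\mu_2(K)=1$.
Then $P\subseteq K$. Indeed, if $p_0\notin K$, say, then a small translation of $K$ in
the direction $p_0-q_0$ yields a set without integer points, contrary to $K+\Z^2=\R^2$.
By \eqref{eq:R}, Lemma~\ref{lem:R} and \eqref{eq:Apm},
\begin{align*}
2A(K)\ge2V(K,P)&=\sum_iw(K,n_i)-R(K)\ge3w-R(T)\\
&\ge3w+1-2A_+(w(T))\ge3w+1-2A_+(w)=2A_-(w).
\end{align*}
If $\mu:=\mu_2(K)>1$, we apply this to a lattice-free translate of $\mu K$. By
\eqref{eq:Apm} the function $A_-(w)/w^2$ is strictly increasing, so
$A(K)\ge A_-(\mu w)/\mu^2>A_-(w)$. This proves \eqref{eq:main}.

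In the case of equality we have $\mu_2(K)=1$, $w(T)=w$, $x_0=x_1=x_2$ and $w(K,n_i)=w$
for all $i$. By Proposition~\ref{prop:AW}.III, also $w(T,n_i)=w$, and $K$ contains the
vertices of $T$. Thus $K=T$ and $x_0=w/(2A_-(w))=\lambda$. The converse in Part~I follows
from Lemma~\ref{lem:fill}.

The same lemma gives Part~II for $w>2$. Let $w\le2$. Lemma~\ref{lem:fill} provides
lattice-free triangles of lattice width $2$ with every area in $[\frac32,2)$. Shrinking
them, we obtain lattice width $w$ and every area in $[\frac38w^2,\frac12w^2)$. The
remaining areas are attained by $\conv\{(0,0),(w,0),(0,h)\}$ with $h\ge w$ and
$\frac1w+\frac1h\ge1$.
\end{proof}

We turn to Theorem~\ref{thm:cov}. For $t\in[\frac13,1]$ put $\eta^*:=t+2-2F(1+t)$ and
$\eta_i:=t+2-2F_i(1+t)$. We must show $\eta\le\eta^*$ for all admissible bodies. Let
$\theta>0$ be defined by $\theta+\theta^2=t^2$. Then
\begin{gather*}
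\eta_1=1-2t+\frac{t(3t-1)^2}{(1-t)^2},\qquad\eta_2=t-\theta,\qquad
\eta_3=1-2t+\theta,\qquad\eta_4=\frac t{1+2t},\\
\eta_5=1-t-t^2,\qquad\eta_7=1-\frac{4t}3+\frac{t(5t-3)^2}{3(3-t)^2},\qquad
\eta_8=\frac{(1-t)^2}4,
\end{gather*}
and $\eta_6$ is the positive solution of $t-\eta_6=4t\eta_6/(1+\eta_6)$. On the $j$th of
the four intervals with endpoints $\frac13,\frac1{\sqrt5},\frac12,\frac35,1$ we have
$\eta^*=\max\{\eta_{2j-1},\eta_{2j}\}\ge0$. We shall use that
\begin{equation}\label{eq:num}
\eta^*\ge0.19\quad\text{and}\quad t+\eta^*\ge0.71\qquad
\text{for }\tfrac1{\sqrt5}\le t\le\tfrac35.
\end{equation}
Indeed, $\eta_i$ and $t+\eta_i$ decrease for $i=3,5$ and increase for $i=4,6$. Moreover
$\eta_3,\eta_4>0.23$ at $t=0.48$, and $\eta_5,\eta_6>0.19$ at $t=0.526$.

From now on $b:=c_1+c_2=1-c_0$ and $q:=c_1c_2$. The first lemma will also serve in the
symmetric case.

\begin{lemma}\label{lem:g}
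Let $\frac13\le t\le\frac12$, let $(n,\zeta)$ be $(1,\eta_2)$ or $(2,\eta_4)$, and let
$c_0,c_1,c_2>\zeta$ have sum $1$. Then
\[
\sum_{i=0}^2(t-c_i)^+-\frac{(t-c_1)^+(t-c_2)^+}{ne_1}\ge
\min\Bigl\{3t-1-\frac{t(3t-1)^2}{n(1-t)^2},\ t-\zeta\Bigr\}.
\]
\end{lemma}

\begin{proof}
In both cases $2\zeta\ge t$ and $t-\zeta=n\zeta^2/(1-2\zeta)$. The sum on the left is at
least $3t-1$, so we may assume $c_1,c_2<t$. Then $t\le b<2t$, and
\[
\frac{(t-c_1)(t-c_2)}q=1-\frac{t(b-t)}q\le\Bigl(\frac{2t}b-1\Bigr)^2.
\]
So the left side in the lemma is at least $g(c_0)$, where
\[
g(c):=2t-1+\max\{c,t\}-\frac cn\Bigl(\frac{2t}{1-c}-1\Bigr)^2.
\]
The subtracted term is increasing and convex on $[1-2t,1)$. Hence $g$ decreases on
$[1-2t,t]$ and is concave on $[t,1)$. As $1-2t<c_0<1-2\zeta$, we get
$g(c_0)\ge\min\{g(t),g(1-2\zeta)\}$, which is the asserted bound.
\end{proof}

In the next four lemmas we consider an extremal choice with $\eta>0$, normalized as in
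\eqref{eq:norm}.

\begin{lemma}\label{lem:first}
If $t\le1/\sqrt5$, then $\eta\le\eta^*$.
\end{lemma}

\begin{proof}
Suppose that some edge, say the edge $1$, is pointed. Then \eqref{eq:H} gives
$H\ge\psi_1+\max\{d_4,d_5\}$. With $x:=d_1+d_4$ and $y:=d_2+d_5$, each of $x$, $y$ and
$q+c_2x+c_1y$ is therefore at most $H$. Hence $H+H^2\ge(c_1+x)(c_2+y)\ge t^2$, that is,
$\eta\le\eta_2$.

Now let $m=0$ and $\eta>\eta_2$. Up to symmetry, $S\le\sum_{k\in M}d_kd_{k+1}/e_k$ with
$M=\{1,3,5\}$ or $M=\{1,4\}$. This sum is affine in each pair $(d_j,d_{j+3})$. Under
\eqref{eq:norm} it attains its maximum when each pair contains a zero, and then at most
one term survives. So, up to symmetry, $S\le(t-c_1)^+(t-c_2)^+/e_1$. By \eqref{eq:H} and
Lemma~\ref{lem:g}, $\eta\le\max\{\eta_1,\eta_2\}$.
\end{proof}

\begin{lemma}\label{lem:m1}
If $t\ge1/\sqrt5$ and $m\le1$, then $\eta\le\eta^*$.
\end{lemma}

\begin{proof}
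By \eqref{eq:H}, $\eta\le1-2t+S$. If no pointed edge has $s_k>0$, then
$S\le\frac19<\theta$ by \eqref{eq:small}. Otherwise let the edge $1$ be pointed with
$s_1>0$. Then $d_1,d_2>0$, and $s_1\le\min\{d_1,d_2,L_1\}$ gives
\[
s_1+s_1^2\le(c_1+d_1)(c_2+d_2)=(t-d_4)(t-d_5).
\]
Thus $s_1\le\theta$ and, since $1+\theta+s_1\le1+2\theta=\sqrt{1+4t^2}$,
\begin{equation}\label{eq:loss}
\theta-s_1\ge\frac{t^2-(t-d_4)(t-d_5)}{\sqrt{1+4t^2}}.
\end{equation}
In either case $\eta\le\eta_3+\frac2{27}$. This bound is negative for $t\ge\frac34$. For
$\frac35\le t\le\frac34$ it is at most $1-\frac43t\le\eta_7$; by the convexity of
$\theta$ it suffices to check the endpoints.

So let $t\le\frac35$, and suppose that $\eta>\eta^*$. We show that $S\le\theta$, whence
$\eta\le\eta_3$. This is a contradiction, directly for $t\le\frac12$, and by
\eqref{eq:num} for $t\ge\frac12$, where $t+\eta_3\le1/\sqrt2<0.71$. We may assume that
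the edge $1$ is pointed and \eqref{eq:loss} holds.

\emph{Case 1: the edge $4$ is blunt.} Take $\gamma$ and $r$ as in \eqref{eq:small}, and
let $y:=\sqrt{d_4d_5}=\gamma r^2/(4c_0)$. Then $S=s_1+\gamma y$. By \eqref{eq:loss} and
$5t^2\ge1$,
\[
\theta-s_1\ge\frac{y(2t-y)}{\sqrt{1+4t^2}}\ge\frac{y(2-\sqrt5\,y)}3.
\]
So we need $3\gamma+\sqrt5\,y\le2$. By \eqref{eq:small} this follows from
$c_0+\frac{\sqrt5}4r^2\le2r$, which holds because $c_0\le1-r$ and
$0.38\le2\eta\le r\le1$.

\emph{Case 2: the edge $4$ is not blunt.} Then $S=s_1+s_3+s_5$. We may assume that
$g:=d_0+d_3$ is positive, so that $c_0=t-g$. By \eqref{eq:H},
\begin{equation}\label{eq:caseB}
H\ge\psi_1+g+(d_4-s_3)+(d_5-s_5).
\end{equation}
Using $\psi_1\ge d_1$ or $\psi_1\ge d_2$ here, we get $c_1,c_2\ge\eta+g-\frac1{27}$.
Since $c_1+c_2=1-t+g$, it follows from \eqref{eq:num} that
\[
c_1,c_2\le1-t-\eta+\tfrac1{27}<\tfrac13<c_0.
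\]
Now \eqref{eq:blunt} gives $s_3\le d_4/2$ and $s_5\le d_5/2$. With
$\psi_1\ge(d_1+d_2)/2$, \eqref{eq:caseB} yields $2H\ge3t-1+g$, that is,
$g\le1-t-2\eta<0.1$. Hence $c_0\ge2(t+\eta)-1>\frac25$ and
$c_1,c_2\ge0.15+g\ge\frac52g$. Therefore $g/e_3=gc_2/(c_0c_1)\le\frac13$, and likewise
$g/e_5\le\frac13$. By \eqref{eq:loss},
\[
s_3+s_5\le\tfrac13\max\{d_4,d_5\}\le\frac{t\max\{d_4,d_5\}}{\sqrt{1+4t^2}}
\le\theta-s_1.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:m3}
If $t\ge1/\sqrt5$ and $m=3$, then $\eta\le\eta^*$.
\end{lemma}

\begin{proof}
By symmetry let $H\ge\psi_1+\psi_3+\psi_5$ and $c_0\le c_1\le c_2$. For
$\lambda,\lambda'\in[0,1]$ we have
$\psi_k\ge L_k+\lambda(d_k-L_k)+\lambda'(d_{k+1}-L_k)$. Put
$\kappa:=(1-2c_2)/c_2\in[-1,1]$ and $\kappa':=c_0/c_1\le1$. For $k=1,3,5$ we choose
$(\lambda,\lambda')$ to be $(0,0)$, $(c_2-\kappa c_1,c_2-\kappa c_0)$ and
$(c_1-\kappa'c_0,c_2-\kappa'c_2)$, respectively. This gives
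\begin{gather*}
\psi_1\ge c_2d_1+c_1d_2+q,\qquad\psi_3\ge c_2d_3+c_2d_4+(1-2c_2)e_3,\\
\psi_5\ge c_1d_5+c_2d_0+c_0e_5.
\end{gather*}
Here $(1-2c_2)e_3+c_0e_5=(1-c_2)(e_3+e_5)-c_0b$ and $e_3+e_5\ge2c_0$. Adding up,
\[
H\ge c_2(t-3c_0)+tb-q+c_0+c_0^2=t-\frac{(1-t)^2}4+\frac{(3c_0+c_1-c_2-t)^2}4.
\]
So $\eta\le\eta_8$. For $t\le\frac35$ we have $\eta_8<0.19$, and \eqref{eq:num} applies.
\end{proof}

\begin{lemma}\label{lem:m2}
If $t\ge1/\sqrt5$ and $m=2$, then $\eta\le\eta^*$.
\end{lemma}

\begin{proof}
If the pointed edges are opposite, Lemma~\ref{lem:two}.I gives
$\eta\le\min\{\eta_4,\eta_5\}$. This suffices, as $\eta_5\le1-\frac43t\le\eta_7$. So let
the edges $3$ and $5$ be pointed, let $c_1\le c_2$, and suppose that $\eta>\eta^*$.

\emph{Case 1: $t\le\frac35$.} Here $\eta>0.19>\frac1{4(1+t)}$. Also $\eta>\eta_6$, since
$\eta_6<0.19$ for $t\le\frac12$. We use $H\ge\psi_3+\psi_5+\frac12(d_1+d_2)$.

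If $c_2>\frac12$, then $\psi_3\ge\frac12(d_3+d_4)$ and
$\psi_5\ge L_5\ge\frac12d_0+c_0(c_2+d_5)$ give
\[
H\ge\tfrac12(t-c_0)+\tfrac12(t-c_1)+c_0t\ge t-\tfrac14+\eta t.
\]
This means $\eta\le\frac1{4(1+t)}$, a contradiction. If $c_2\le\frac12$, then
\[
\psi_3+\frac{d_1}2\ge\frac{L_3+(1-2c_1)d_3}{2(1-c_1)}+\frac{d_1}2
\ge\frac{d_3}2+\frac{c_0t}{2(1-c_1)},
\]
and similarly for the edge $5$. As $\frac1{1-c_1}+\frac1{1-c_2}\ge\frac4{1+c_0}$, we
obtain
\[
H\ge\frac{(t-c_0)^+}2+\frac{2c_0t}{1+c_0}.
\]
As a function of $c_0\ge\eta_6$, the right side is concave up to $t$ and increasing
afterwards. Its values at $\eta_6$ and $t$ are $t-\eta_6$ and
$t-\frac{t(1-t)}{1+t}\ge t-\frac1{4(1+t)}$. Both exceed $t-\eta=H$, a contradiction.

\emph{Case 2: $t\ge\frac35$.} Write $x:=d_1$, $y:=d_2$, $\sigma:=s_1$,
$\delta:=c_2-c_1$, and put $\omega:=1-t-\eta$ and $\Omega:=\omega+\sigma$. Whether or not
the edge $1$ is blunt,
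\begin{equation}\label{eq:rho}
\rho:=\sqrt{\sigma/c_0}\le\min\{\sqrt{xy/q},\ b/2\}.
\end{equation}
By \eqref{eq:H}, $H+\sigma\ge x+y+\max\{d_4+d_5,d_3+d_0\}$. This gives
\begin{equation}\label{eq:c1}
c_0\le\Omega,\qquad x+y\le\Omega+c_0+t-1.
\end{equation}
By Lemma~\ref{lem:two}.II, $x\ge t-c_1-e_3$, $y\ge t-c_2-e_5$ and $t\le c_0+e_3+e_5$.
Hence
\begin{equation}\label{eq:c2}
x\le\Omega+e_5-c_1,\qquad y\le\Omega+e_3-c_2,\qquad t\le3c_0+c_0\delta^2/q.
\end{equation}
Using $c_0\le\Omega$ we deduce
\begin{equation}\label{eq:c3}
x\le\frac{5\Omega-1}2+\Bigl(\frac12+\frac{c_0}{c_1}\Bigr)\delta,\qquad
y\le\frac{5\Omega-1}2-\Bigl(\frac12+\frac{c_0}{c_2}\Bigr)\delta.
\end{equation}

At $t_*:=18-3\sqrt{33}=0.766\ldots$ one has $\eta_7=\eta_8$. Put
\[
\tau:=\tfrac13\min\{t,t_*\},\qquad a:=5\tau-1\in[0,0.28],\qquad
\rho_*:=\frac a{1-\tau}<0.38.
\]
For $t\le t_*$ we have $1-t-\eta_7=\tau-\tau\rho_*^2$. Since $1-t-\eta_8$ decreases in
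$t$, the assumption $\eta>\eta^*$ implies, also for $t>t_*$, that
\begin{equation}\label{eq:omega}
\omega<\tau-\tau\rho_*^2<0.23.
\end{equation}
For the last step note that $1-t-\eta_7=8t^2(1-t)/(3-t)^2$ has its maximum $0.223\ldots$
at $t=(9-\sqrt{57})/2$.

We need some rough bounds. From $c_0\le\omega+\frac1{27}$ we get $c_0<0.27$ and $b>0.73$.
From $\sigma\le y$ and \eqref{eq:c2} we get $c_2-e_3<0.23$. As $e_3\le c_0$ and
$c_0+2c_2\ge1$, this gives $c_0>\frac16$. It also gives $\nu:=c_1/c_2>\frac23$, since
otherwise $c_2-e_3\ge\frac35b-\frac23c_0>0.25$. Consequently
\begin{equation}\label{eq:rough}
\frac{c_0^2}q\ge\frac4{25},\qquad\frac\delta q=\frac{1/\nu-\nu}b<1.15,\qquad c_0b<0.2.
\end{equation}

Suppose first that $\Omega\le\tau$. Multiplying the bounds \eqref{eq:c3},
\[
xy\le\frac{a^2}4-\Bigl(\frac14+\frac{c_0(b-a)}{2q}+\frac{c_0^2}q\Bigr)\delta^2
\le\frac{a^2}4-0.41\,\delta^2.
\]
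Since $4q=b^2-\delta^2$ and $a^2/b^2\le\rho_*^2<0.3$, \eqref{eq:rho}--\eqref{eq:c2} yield
\[
\tau-\omega\le\tau-c_0+\sigma\le\frac{c_0}q\Bigl(\frac{\delta^2}3+xy\Bigr)
\le c_0\frac{a^2-0.3\,\delta^2}{b^2-\delta^2}\le c_0\frac{a^2}{b^2}\le\tau\rho_*^2.
\]
This contradicts \eqref{eq:omega}.

So $\eps:=\Omega-\tau>0$. Then $c_0\le\tau+\eps$, and \eqref{eq:omega} says that
\begin{equation}\label{eq:eps}
\eps<\sigma-\tau\rho_*^2=(c_0-\tau)\rho_*^2+c_0(\rho+\rho_*)(\rho-\rho_*).
\end{equation}
In particular $\eps<\frac1{27}$ and $\rho>\rho_*$. If $t\ge t_*$, then
$\rho_*=(1-\tau)/2$. The slope of $c(1-c)^2/4$ on $[0,\frac13]$ lies in $[0,\frac14]$, so
\eqref{eq:rho} gives $\sigma-\tau\rho_*^2\le\eps/4$, contrary to \eqref{eq:eps}.

Thus $t=3\tau$. By \eqref{eq:c1} and \eqref{eq:c3}, the number $s:=a+2\eps<b$ satisfies
$x+y\le s$ and $y\le\frac12(s-\delta+3\eps)\le c_1s/b+\frac32\eps$. Therefore
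\[
\rho\le\frac{c_1x+c_2y}{2q}=\frac{c_1(x+y)+\delta y}{2q}
\le\frac sb+\frac{3\delta\eps}{4q}.
\]
As $a\le\rho_*(b+\eps)$, we obtain
$\rho-\rho_*\le\bigl(\frac{2.38}{0.73}+\frac34\cdot1.15\bigr)\eps<4.2\,\eps$. Also
$\rho+\rho_*\le b$. By \eqref{eq:rough} the right side of \eqref{eq:eps} is at most
$(0.15+0.2\cdot4.2)\eps<\eps$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cov}]
By homogeneity let $\mu_2(K)=1$, so that $\mu_2/\mu_1$ is the lattice width $w=1+t$. For
$w>2$ the bound and its sharpness follow from Theorem~\ref{thm:free}, whose minimizers
were shown to have $\mu_2=1$. For $w\le\frac43$ the bound is trivial. For
$\frac43\le w\le2$ we may assume by Proposition~\ref{prop:Fary} that $K$ is admissible.
An extremal choice has $\eta\le\eta^*$, by Lemmas~\ref{lem:first}--\ref{lem:m2} if
$\eta>0$ and trivially otherwise. Hence $A(K)\ge F(w)$.

It remains to prove sharpness for $w\le2$. The parallelogram
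$\frac w2\conv\{\pm(1,2-w),\pm(0,1)\}$ has lattice width $w$ and area $F_5$. For
$\frac32\le w\le2$ it has $\mu_2=1$, by \cite[Lemma~6.1]{AW}.

In all other cases we start from a tile with $c_1=c_2=c$ and $c_0=1-2c$. For
$w\le\frac43$ we take the tile with $c_0=t$ itself. Otherwise we attach ears to it. The
triangle $\Delta_k:=\{\ell_k\ge0,\ \ell_{k\pm1}\le0\}$ has doubled area $e_k$, where
$e_1=e_4=c^2/c_0$ and $e_3=e_5=c_0$. For prescribed values $(d_k,d_{k+1})=(x,y)$ it
contains the \emph{ears}
\begin{align*}
B_k(x,y)&:=\conv\Bigl\{v_k,\ v_k+\frac x{c_k}E_{k-1},\
 v_{k+1}-\frac y{c_{k+1}}E_{k+1},\ v_{k+1}\Bigr\}&&\text{if }0\le x,y\le e_k,\\
P_k(x,y)&:=\conv\{v_k,C_k,v_{k+1}\}&&\text{if }0\le x,y\le L_k.
\end{align*}
Their doubled areas are $\phi_k$ and $L_k$. Choose $i\ne5$ in the row of $w$ with
$F(w)=F_i(w)$, and build $K$ according to the following table, in which $x=(5t-3)/6$.
\[
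\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l|l}
i&\text{tile}&\text{ears}&H\\\hline
1&c_0=t&B_1(t-c,t-c)&2(t-c)-(t-c)^2/e_1\\
2&c=\eta_2&\Delta_1&e_1\\
3&c=\eta_2&\Delta_1,\ B_3(t-c_0,0)&e_1+t-c_0\\
4&c=\eta_4&\Delta_1,\ \Delta_4&2e_1\\
6&c_0=\eta_6&P_3(\frac{t-c_0}2,t-c),\ P_5(t-c,\frac{t-c_0}2)&t-c_0\\
7&c_0=t/3&\Delta_3,\ \Delta_5,\ B_1(x,x)&2c_0+2x-x^2/e_1\\
8&c_0=t/3&\Delta_3,\ \Delta_5,\ P_1(x,x)&2c_0+c^2+2cx
\end{array}
\]
Substitution shows that the ears are defined on the interval belonging to $i$, that
$H=t-\eta_i$, and that the least of the numbers $c_k+d_k+d_{k+3}$ is $t$. The ears sit on
non-adjacent edges, so $K$ is convex and all $v_k$ lie on its boundary. Since $\eta\ge0$,
the proof of Lemma~\ref{lem:basic} gives $w(K,u_k)\le2$; this also holds for a tile
without ears.

Translate $K$ so that $v_1v_3v_5$ is a unimodular triangle. This triangle has width at
least $2$ for every non-zero integral linear function other than the $u_k$. Hence
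$w(K)=1+t$. Its barycentric coordinates are $u_1,u_3,u_5$ up to additive constants, and
every other integer point has a coordinate at most $-1$. In view of $w(K,u_k)\le2$, such
a point is not interior to $K$. So $K$ is lattice-free and contains a tile, which means
$\mu_2(K)=1$.
\end{proof}

\section{Proofs for centrally symmetric bodies}\label{sec:sym}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
Let $K=-K$, $\mu_2(K)=1$ and $w=1+t$. The first bound is trivial, and the third is
contained in \cite[Theorem~2.4]{AW}. They are attained by the tiles and parallelograms of
the previous proof.

Let $\frac13\le t\le\frac12$. We may assume that $K$ is admissible. Suppose that the
second bound fails. Then $\eta>\eta_4>0$. Along with a tile $Q$, the body $K$ contains
the translate $-Q$ of $Q$, and hence the translate centered at the origin. We use the
latter tile and choose $X_{k+3}=-X_k$. Then $d_{k+3}=d_k$ and $J_{k+3}=J_k$, and the
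active edges form either the empty set or an opposite pair.

If no edge is active, then $H\ge\sum d_k\ge3t-1$ by Lemma~\ref{lem:area}, and the bound
holds. So let the edges $1$ and $4$ be active. The first alternative of
Lemma~\ref{lem:area}.II gives $H\ge2L_1\ge t(c_1+c_2)\ge2t\eta$, that is, $\eta\le\eta_4$.
Hence $d_1,d_2\le e_1$ and $H\ge2d_0+2\phi_1$. Decreasing $d_k$ to $\frac12(t-c_k)^+$, we
obtain
\[
H\ge\sum_{i=0}^2(t-c_i)^+-\frac{(t-c_1)^+(t-c_2)^+}{2e_1}.
\]
Since $c_i\ge\eta>\eta_4$, Lemma~\ref{lem:g} with $n=2$ shows that the bound holds after
all.

The term $w^2/(2w-1)$ is attained by the parallelogram in row $4$ of the table. The other
term is attained by the tile with $c_0=t$ and $c_1=c_2$, together with the ears
$B_1(y,y)$ and $B_4(y,y)$, where $y=(3t-1)/4\le e_1$. This body is centrally symmetric,
and all its widths $w(K,u_k)$ equal $1+t$. As in the previous proof, it has lattice width
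$1+t$ and $\mu_2=1$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ACFH} G.~Averkov, G.~Codenotti, A.~Freyer and K.~Huang, \emph{Exact flatness
constant for one-point convex bodies and the discrete isominwidth problem: the planar
case}, arXiv:2604.27260.
\bibitem{AW} G.~Averkov and C.~Wagner, \emph{Inequalities for the lattice width of
lattice-free convex sets in the plane}, Beitr. Algebra Geom. \textbf{53} (2012), 1--23.
Statements are numbered as in arXiv:1003.4365.
\bibitem{Boh} M.~Bohnert, \emph{Area bounds for planar convex bodies containing a fixed
number of interior integral points}, arXiv:2305.11485.
\bibitem{CF} G.~Codenotti and A.~Freyer, \emph{Lattice reduced and complete convex
bodies}, arXiv:2307.09429.
\bibitem{Fary} I.~F\'ary, \emph{Sur la densit\'e des r\'eseaux de domaines convexes},
Bull. Soc. Math. France \textbf{78} (1950), 152--161.
\bibitem{FTM} L.~Fejes T\'oth and E.~Makai Jr., \emph{On the thinnest non-separable
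lattice of convex plates}, Studia Sci. Math. Hungar. \textbf{9} (1974), 191--193.
\bibitem{GMS} B.~Gonz\'alez Merino and M.~Schymura, \emph{On densities of lattice
arrangements intersecting every $i$-dimensional affine subspace}, Discrete Comput. Geom.
\textbf{58} (2017), 663--685.
\bibitem{Hur} C.~A.~J. Hurkens, \emph{Blowing up convex sets in the plane}, Linear
Algebra Appl. \textbf{134} (1990), 121--128.
\bibitem{KL} R.~Kannan and L.~Lov\'asz, \emph{Covering minima and lattice-point-free
convex bodies}, Ann. of Math. (2) \textbf{128} (1988), 577--602.
\bibitem{RS} C.~A. Rogers and G.~C. Shephard, \emph{Some extremal problems for convex
bodies}, Mathematika \textbf{5} (1958), 93--102.
\bibitem{Schn} R.~Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed.,
Cambridge University Press, 2014.
\bibitem{Sch} U.~Schnell, \emph{A Minkowski-type theorem for covering minima in the
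plane}, Geom. Dedicata \textbf{55} (1995), 247--255.
\bibitem{Xue} F.~Xue, \emph{On $\kappa$-covering minima}, arXiv:2610.39034.
\end{thebibliography}

\end{document}
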